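\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NE}{\overline{NE}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
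\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\ninv}{\mathrm{ninv}}

\title[MMP for generalized foliated quadruples of rank one]{MMP for generalized foliated quadruples of rank one on normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the minimal model program runs and terminates for every log canonical generalized foliated quadruple $(X,\cF,B,\bM)$ of rank $1$ on a normal projective variety. The dimension and the singularities of $X$ are arbitrary, and none of $K_\cF$, $B$, $\bM_X$ has to be $\R$-Cartier. This extends a theorem of M.~Li on $\Q$-factorial klt threefolds. We also show that the contraction theorem is false in this generality. The birational steps of the program exist nevertheless, as ample models.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

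The minimal model program (MMP) for a foliation $\cF$ seeks a birational model on which $K_\cF$ is nef, or else a Mori fiber space. In rank $1$, McQuillan developed it on smooth Deligne--Mumford stacks \cite{McQ24}, after his work with Bogomolov \cite{BM16}. Cascini and Spicer established it on $\Q$-factorial klt threefolds \cite{CS25b}. It is also available for algebraically integrable foliations on klt varieties \cite{LMX}, and Spicer and Tasin studied rank one foliations on log homogeneous varieties \cite{ST26}.

Generalized foliated quadruples $(X,\cF,B,\bM)$, introduced in \cite{LLM23}, carry in addition a nef b-divisor $\bM$. Li established their MMP in rank $1$ on $\Q$-factorial klt projective threefolds \cite[Theorem 1.1]{Li25}. More recently Li proved the cone theorem in all dimensions when $K_\cF$ is $\Q$-Cartier and $B$ is $\R$-Cartier \cite{Li26}. On $\Q$-factorial varieties, the minimal model produced by an MMP is known to be unique if it exists \cite{CMS26,Li26}.

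When $K_\cF$ is $\Q$-Cartier, a negative extremal ray of a quadruple is $K_\cF$-negative, so the MMP of the quadruple is part of an MMP of $\cF$. For a general quadruple there is no such reduction. This is the case that mainly concerns us.

\subsection{Main results}
Put $K=K_\cF+B+\bM_X$. If a $K$-negative extremal ray is supported by a nef and big divisor $L$, the corresponding \emph{step} of the MMP is the map to the ample model of $L+\varepsilon K$, for $0<\varepsilon\ll1$. This is the usual step whenever the ray can be contracted. See Definition~\ref{def:step}.

\begin{theorem}\label{main}
Let $X$ be a normal projective variety, and let $(X,\cF,B,\bM)$ be an lc generalized foliated quadruple of rank $1$. Then we may run a $K$-MMP with any choice of extremal rays, all of its models are projective, and it terminates. Let $X\bir X'$ be the result.
\begin{enumerate}
\item If $K$ is pseudo-effective, then $X\bir X'$ is a minimal model of $(X,\cF,B,\bM)$.
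\item Otherwise the closure of a general leaf is a rational curve spanning a negative extremal ray of $X'$. This ray defines a Mori fiber space if $K_\cF+\Delta$ is $\R$-Cartier for some $0\le\Delta\le B$, for instance if $X$ is $\Q$-factorial or $\bM=0$.
\item If $K_\cF$ is $\Q$-Cartier, then every step comes from an extremal contraction onto a projective variety. The number of steps is at most the number of connected components of the singular locus $\Sing^+\cF$.
\end{enumerate}
\end{theorem}

Thus minimal models exist with no hypothesis on $X$ beyond normality. One would like to have the contractions too, and to drop the condition in (2). Both are impossible.

\begin{theorem}\label{main:ex}
There are lc generalized foliated quadruples $(X,\cF,0,\bM)$ of rank $1$ on normal projective threefolds, with $K$ Cartier, having a $K$-negative extremal ray $R$ which admits no contraction onto a projective variety. One can arrange either that
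\begin{enumerate}
\item $K$ is big, or that
\item $R$ is the only $K$-negative extremal ray, and it is spanned by a general leaf.
\end{enumerate}
\end{theorem}

In dimension four, the contraction need not exist even as a map of complex spaces (Remark~\ref{rmk:four}). On the other hand, a quadruple with $K$ not pseudo-effective always reaches a Mori fiber space if we first pass to the $\Q$-factorial crepant model of Proposition~\ref{prop:crepant}.

\subsection{Idea of the proof}
We do not use resolution of foliation singularities. In Section~\ref{sec:cone} we obtain a $\Q$-factorial crepant model $Y\to X$ from the classical MMP and a theorem of Campana and P\u aun. Section~\ref{sec:gor} constructs the MMP on $Y$. Near a negative curve the foliation comes from a $\C^*$-action, and a step is a change of GIT quotient which removes part of the singular locus. This picture, and termination by counting singular components, are due to McQuillan in the smooth case \cite{McQ24}. We give an analytic proof which uses only normality.

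The main point, in Section~\ref{sec:mmp}, is to descend to $X$ without a contraction. We run the $L$-trivial steps $Y\bir Y'$. Sections of an ample divisor of $X$ then vanish to finite order along the leaves through the new locus of $Y'$. Two such sections determine a canonical coordinate on all nearby leaves. Taylor coefficients in this coordinate provide the functions which contract $Y'$ onto the next model. The examples in Section~\ref{sec:ex} are built on a surface of Grauert \cite{Gra62}.

\section{Preliminaries}

We work over $\C$ with the notation of \cite{KM98} and \cite[\S2]{Li25}. All foliations have rank $1$. The case of curves being trivial, we assume $\dim X\ge2$.

\subsection{Basic definitions}
A \emph{generalized foliated quadruple} (\emph{gfq}) $(X,\cF,B,\bM)$ is given by a foliation on a normal variety, an $\R$-divisor $B\ge0$, and a b-nef b-$\R$-Cartier b-divisor $\bM$, with $K=K_\cF+B+\bM_X$ being $\R$-Cartier. It is \emph{lc} if $a(E,\cF,B,\bM)+\epsilon(E)\ge0$ for all prime divisors $E$ over $X$. Here $\epsilon(E)$ is $0$ if $E$ is invariant and $1$ otherwise. We write $\Delta^{\ninv}$ for the non-invariant part of a divisor $\Delta$.

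A birational contraction $X\bir X'$ is \emph{$K$-negative} if the transform $K'$ is $\R$-Cartier and $p^*K=q^*K'+G$ on a common resolution, where $G\ge0$ is exceptional over $X'$ and contains the contracted divisors. Such a map preserves the lc condition, and $K'$ is pseudo-effective if and only if $K$ is. It is a \emph{minimal model} if $K'$ is nef.

\begin{definition}\label{def:step}
Let $R$ be a $K$-negative extremal ray. A \emph{supporting divisor} of $R$ is a nef Cartier divisor $L$ with $L^\perp\cap\NE(X)=R$. If $L$ is big, the \emph{step} of $R$ is a $K$-negative birational contraction $X\bir X^+$ to a normal projective variety, crepant for $L$, such that $L^++\varepsilon K^+$ is ample for $0<\varepsilon\ll1$. A \emph{$K$-MMP} is a sequence of steps. It stops when $K$ is nef or the supporting divisor of the chosen ray is not big.
\end{definition}

Being an ample model, $X^+$ is unique. If $R$ has a contraction onto a projective variety $Z$, then $X^+$ is the ample model of $K$ over $Z$.

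The \emph{null locus} of a nef divisor $L$ is the union of the positive-dimensional subvarieties on which $L$ is not big. It equals the augmented base locus $\mathbf B_+(L)$ \cite[Theorem 1.4]{Bir17}. We use the Nakai--Moishezon criterion on Moishezon spaces \cite[Theorem 3.11]{Kol90}, and the following form of bend and break.

\begin{theorem}[{\cite[Corollary 2.28]{Spi20}}]\label{thm:bb}
Let $\cF$ be a foliation on a normal projective $n$-fold, and let $\Delta\ge0$ with $K_\cF+\Delta$ being $\R$-Cartier. Let $D_1,\dots,D_n$ be nef with $D_1\cdots D_n=0$ and $(K_\cF+\Delta)\cdot D_2\cdots D_n<0$. Then a general point lies on a $D_1$-trivial rational curve tangent to $\cF$.
\end{theorem}

\subsection{Charts and leaves}\label{ss:charts}
Assume that $K_\cF$ is $\Q$-Cartier. A \emph{chart} at a point is the local index one cover $\iota:V\to X$ of $K_\cF$. On $V$ the foliation is generated by a vector field $\partial$, on which the Galois group $\mu_m$ acts by a faithful character. The charts form an orbifold $\mathcal X$. The zeros of $\partial$ define $\Sing^+\cF$. We call these points \emph{singular} and the others \emph{regular}.

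At a regular point, $V$ is analytically the product of a normal germ $T$ and a disc, with $\partial=\partial_z$ \cite[Lemma 1.2.1]{BM16}. We may take this decomposition to be equivariant. Then $\mu_m$ acts faithfully on $T$, because $\iota$ is \'etale in codimension one. Hence the leaf $\ell_x$ through $x$ is an orbifold curve whose holonomy cover $\tilde\ell_x$ is a Riemann surface. As $x$ varies in the regular part of a chart, the $\tilde\ell_x$ form a smooth holomorphic family, the holonomy groupoid. It is Hausdorff by the identity theorem on the normal transversals. So a compact subsurface of $\tilde\ell_x$ deforms to the nearby covers. We refer to this as \emph{Reeb stability}.

Vector fields lift to normalizations \cite{Sei66}. Let $C\not\subset\Sing^+\cF$ be a complete invariant curve of geometric genus $g$, and let $\cC$ be the normalization of its preimage in $\mathcal X$. For $y\in\cC$, let $r_y$ be the order of the stabilizer and $k_y$ the vanishing order of $\partial|_\cC$. Then $k_y>0$ exactly at singular points. Comparing $\partial$ with a coordinate on $C^\nu$ gives
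\begin{equation}\label{eq:adj}
K_\cF|_{C^\nu}=K_{C^\nu}+\sum_y\Big(1+\frac{k_y-1}{r_y}\Big)y .
\end{equation}
If $\cF$ is lc, then $\partial$ is not nilpotent on $\fm/\fm^2$ at a singular point (\cite[Fact I.ii.4]{MP13}, see also \cite[\S3.2]{CS26}). Moreover $K_\cF$ is nef on $\Sing^+\cF$ \cite[Lemma 4.7]{CS25a}.

\subsection{Orders along leaves}
Let $\partial$ be a vector field on a normal variety $V$. For $f\in\cO_{V,x}$ and a divisorial valuation $v$, not necessarily normalized, put
\[
o_x(f)=\inf\{\,i\mid(\partial^if)(x)\ne0\,\},\qquad A(v)=\sup_{f\ne0}\big(v(f)-v(\partial f)\big).
\]
If $\partial(x)\ne0$, then $o_x$ is the vanishing order on the leaf. Otherwise it takes only the values $0$ and $\infty$. It extends additively to effective $\R$-Cartier divisors. If $V$ is a chart and $v$ restricts to $c\ord_E$ on $X$, then $A(v)=c\,(a(E,\cF)+\epsilon(E))$. This is immediate on $V$, and passes to $X$ by the ramification formula in the proof of \cite[Lemma 2.12]{Li25}.

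\begin{lemma}\label{lem:val}
Let $f_1,\dots,f_r\in\cO_{V,x}$, and let $k_j\le o_x(f_j)$ be integers. There is a divisorial valuation $v$ centered at $x$ with $v(\fm_x)\ge1$, $v(f_j)\ge k_j$ and $A(v)\le1$.
\end{lemma}

\begin{proof}
Add generators of $\fm_x$ to the list, with $k_j=1$. The algebra
\[
\cO_{V,x}\big[\,t,\ (\partial^if_j)\,t^{i-k_j}\ \ (0\le i<k_j)\,\big]
\]
is stable under $t\partial$. In it $t$ is not a unit, since negative powers of $t$ have coefficients in $\fm_x$. The derivation $t\partial$ lifts to the normalization. It kills $t$, so it preserves each minimal prime of $t$. The valuation $\bar v$ of such a prime, scaled by $\bar v(t)=1$, therefore satisfies $\bar v(t\partial f)\ge\bar v(f)$. Its restriction to $\C(V)$ is non-trivial, hence divisorial, and has the stated properties.
\end{proof}

\begin{lemma}\label{lem:der}
Assume that $K_\cF$ is $\Q$-Cartier. Let $\Gamma\ge0$ be a Cartier divisor, and let $W$ be a subvariety with $k=\min_{x\in W}o_x(\Gamma)<\infty$. Then a multiple of $(\Gamma+kK_\cF)|_W$ has a section which vanishes exactly where $o_x(\Gamma)>k$.
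\end{lemma}

\begin{proof}
Let $f$ be a local equation of $\Gamma$. The lower derivatives of $f$ vanish on $W$. So $\partial^kf|_W$ transforms as a section of $\Gamma+kK_\cF$ when $f$ and $\partial$ are multiplied by units. A power of it descends from the charts.
\end{proof}

The case $k_0=0$ of the next lemma is essentially Levinson's normal form \cite{Lev61}.

\begin{lemma}\label{lem:nf}
Let $(T,0)$ be a reduced analytic germ. Let $s_0,s_1$ be germs of functions on $T\times\C$ whose orders on $\{0\}\times\C$ are $k_0<k_1<\infty$, and put $k=k_1-k_0$. Then
\[
s_0=eP_0(w),\qquad s_1=eP_1(w),
\]
where $e$ is a unit, $w$ is a coordinate relative to $T$ vanishing at the origin, $P_i$ is a Weierstrass polynomial of degree $k_i$ over $\cO_T$, and $P_1$ has no term of degree $k_1-1$. The pair $(w,e)$ is unique up to $(\zeta w,\zeta^{-k_0}e)$ with $\zeta\in\mu_k$.
\end{lemma}

\begin{proof}
On the central fiber we must have $w^k=s_1/s_0$ and $e=s_0/w^{k_0}$, which leaves $k$ choices. Fixing one, we may assume $s_i=z^{k_i}$ there. Let $\mathcal B$ be the Banach algebra of bounded holomorphic functions on a small disc. The map
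\[
\mathcal B^2\times\C^{k_0}\times\C^{k_1-1}\to\mathcal B^2,\qquad(e,w,P_0,P_1)\mapsto(eP_0(w),eP_1(w))
\]
is polynomial. Its differential at $(1,z,z^{k_0},z^{k_1})$ sends $(a,\,c+zb,\,p_0,p_1)$, where $a,b\in\mathcal B$ and $c\in\C$, to
\[
\big((a+k_ib)z^{k_i}+k_icz^{k_i-1}+p_i\big)_{i=0,1}.
\]
This is bijective because $k_1\ne k_0$ and $k_1\ne0$. The inverse function theorem gives existence and uniqueness.
\end{proof}

\section{Cone theorem}\label{sec:cone}

\subsection{Crepant models}
We need the following consequence of \cite[Theorem 1.3]{CP19}. If $(\Phi,\Delta)$ is a projective lc pair with rational coefficients and $K_\Phi+\Delta$ is pseudo-effective, then so is $K_\cG+\Delta^{\ninv}$, for every foliation $\cG$ on $\Phi$. Indeed, take a log resolution and give the exceptional divisors coefficient $1$. There the corresponding divisor is a quotient of the orbifold cotangent sheaf, so it is pseudo-effective by that theorem, and we push it forward.

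\begin{proposition}\label{prop:crepant}
Every projective gfq $(X,\cF,B,\bM)$ has a \emph{crepant model}, that is, a birational morphism $\pi:Y\to X$ from a $\Q$-factorial projective variety such that $\pi^*K=K_{\cF_Y}+B_Y+\bM_Y$ with $B_Y\ge0$.
\end{proposition}

\begin{proof}
Start from a log resolution of $X$ with its reduced exceptional divisor, and run the classical MMP over $X$ with scaling of an ample divisor. After finitely many steps we reach a $\Q$-factorial dlt pair $(Y,E)$, with $E$ the reduced exceptional divisor, such that $K_Y+E$ is a limit of divisors movable over $X$ \cite[Theorem 2.3]{Fuj11}. Put $P=K_{\cF_Y}+E^{\ninv}$ and write
\[
P+\pi^{-1}_*B+\bM_Y+G^-=\pi^*K+G^+,
\]
with $G^\pm\ge0$ exceptional and without common components. It suffices to show $G^+=0$.

Otherwise some component $S$ of $G^+$ is covered by contracted curves on which $G^+$ is negative \cite[Lemma 3.6.2]{BCHM10}. Let $\Phi$ be a component of a very general fiber of $S\to\pi(S)$. Then $G^+|_\Phi$ is not pseudo-effective. The restrictions of $\pi^{-1}_*B$, $\bM_Y$ and $G^-$ are pseudo-effective, so $P|_\Phi$ is not. On the other hand $K_\Phi+\Delta=(K_Y+E)|_\Phi$ is lc and pseudo-effective.

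Outside codimension three, $(Y,E)$ is locally a quasi-\'etale quotient of an snc pair. On these covers $\cO(-P)$ is generated by a vector field $\partial$ tangent to $E$. If $S=\{s=0\}$ is not invariant, then $\partial(s)/s$ gives a non-zero section of a multiple of $P|_\Phi$. If $S$ is invariant and $\partial|_S$ does not kill some rational function $h$ on $\pi(S)$, then $\partial h$ gives such a section.

In the remaining case $\partial$ defines a foliation $\cG$ on $\Phi$, and we claim $P|_\Phi\ge K_\cG+\Delta^{\ninv}$. Along a component of $\Delta$ with coefficient $1-1/r$, the cover ramifies to order $r$, and this is the Riemann--Hurwitz formula. Along a non-invariant component with coefficient $1$, the field $\partial|_\Phi$ vanishes, as it is tangent to $E$. So $P|_\Phi$ is pseudo-effective in all cases, a contradiction.
\end{proof}

\begin{corollary}\label{cor:cone}
Let $(X,\cF,B,\bM)$ be a projective lc gfq.
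\begin{enumerate}
\item $\NE(X)=\NE(X)_{K\ge0}+\sum\R_{\ge0}[C_j]$ for curves $C_j$ with $0<-K\cdot C_j\le2$.
\item Every $K$-negative extremal ray $R$ has a supporting divisor $L$. For $a\gg0$, the divisor $aL+P$ is nef if $P\cdot R=0$ and ample if $P\cdot R>0$.
\item If $L$ is not big, the closure of a general leaf is a rational curve spanning $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
On a crepant model $Y$, (1) is \cite[Theorem 1.1]{Li26}, and it passes to $X$ by pushing forward. The bound in (1) makes the negative rays locally finite, which gives (2) in the usual way. For (3), scale $L$ so that $H=L-K$ is ample, and let $\nu<n=\dim X$ be its numerical dimension. Since $B_Y+\bM_Y$ is pseudo-effective, $K_{\cF_Y}\cdot(\pi^*L)^\nu(\pi^*H)^{n-\nu-1}<0$. Apply Theorem~\ref{thm:bb} on $Y$.
\end{proof}

\subsection{The nef part along a curve}
The following inequality replaces \cite[Proposition 4.1]{Li25}, which concerns invariant curves. We will need it with $\delta>0$.

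\begin{proposition}\label{prop:ineq}
Let $(X,\cF,B,\bM)$ be a projective gfq with $K_\cF$ being $\Q$-Cartier. Let $\Sigma\subsetneq X$ be closed, let $\delta\ge0$, and assume that
\[
a(E,\cF,B,\bM)+\epsilon(E)\ge\delta\ord_E(I_\Sigma)\quad\text{for all prime divisors $E$ over $X$.}
\]
\begin{enumerate}
\item If $\delta>0$, then $\Sigma$ contains no singular point and no germ of a leaf.
\item If $\gamma\subset\Sigma$ is a curve with $K_\cF\cdot\gamma\ge0$, then $K\cdot\gamma\ge\delta K_\cF\cdot\gamma$.
\end{enumerate}
In particular, if the gfq is lc, every $K$-negative curve is $K_\cF$-negative.
\end{proposition}

\begin{proof}
On a model $W$ to which $\bM$ descends, write the pullback of $B+\bM_X$ as $\bM_W+P$. Then $P\ge0$ by the negativity lemma, and the hypothesis reads $A(v)\ge v(P)+\delta v(I_\Sigma)$. If $\delta>0$, Lemma~\ref{lem:val} shows that at each $x\in\Sigma$ some $f\in I_\Sigma$ has $o_x(f)<\infty$. This is (1).

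For (2), choose an ideal $\fa$ such that $\bM$ descends to its normalized blow-up. Let $\fc$ be the smallest $\partial$-stable ideal on $\mathcal X$ containing $\fa$. The fields $\partial$ lift to the normalized blow-up $\tilde{\mathcal X}$ of $\fc$, and Lemma~\ref{lem:der} holds there, with the same proof, for the pullback of $K_\cF$. On $\tilde{\mathcal X}$ we have $\fa=\fc\fa'$ with $\fc$ invertible and $\partial$-stable. By minimality of $\fc$, the derivatives of $\fa'$ generate the unit ideal. Fix a curve $\tilde\gamma$ dominating $\gamma$ and a point $x\in\tilde\gamma$. Some $f\in\fa'$ has $k=o_x(f)<\infty$. Hence $v(\fa')\le k$ for every $v$ centered at $x$ with $A(v)\le1$.

Let $\tilde X$ be the coarse space of $\tilde{\mathcal X}$, and take for $W$ the normalized blow-up of $\fa\cO_{\tilde X}$. The ideal $\fa'$ defines a $\Q$-Cartier divisor $E'\ge0$ on $W$, and $H-E'$ is ample for some ample $H$ on $\tilde X$. Here we omit pullbacks. For $\eta>0$, choose finitely many effective divisors $\Gamma_j'\sim_\R\bM_W+\eta(H-E')$ with no common point. Then $\Gamma_j'+P+\eta E'$ is the pullback of an effective divisor $\Gamma_j\sim_\R B+\bM_X+\eta H$ on $\tilde X$.

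Put $b=1-\delta+\eta k$. We claim $o_x(\Gamma_j)\le b$ for some $j$. If not, Lemma~\ref{lem:val} gives $v$ with $A(v)\le1$, $v(I_\Sigma)\ge1$ and $v(\Gamma_j)>b$ for all $j$. But $v(\Gamma'_j)=0$ for some $j$, and then $v(\Gamma_j)=v(P)+\eta v(\fa')\le b$.

For this $j$, write $\Gamma_j$ as a positive combination of effective Cartier divisors and apply Lemma~\ref{lem:der} on $\tilde\gamma$. Since $K_\cF\cdot\gamma\ge0$, we get $(\Gamma_j+bK_\cF)\cdot\tilde\gamma\ge0$. Now let $\eta\to0$.
\end{proof}

\section{The $\Q$-Gorenstein case}\label{sec:gor}

In this section $X$ is normal and projective, $K_\cF$ is $\Q$-Cartier, and $\cF$ is lc.

\subsection{Invariant curves}

\begin{lemma}\label{lem:circle}
Let $C$ be an invariant curve with $K_\cF\cdot C<0$ which contains a singular point $p$. Then $p$ is the only singular point of $\cF$ on $C$, the curve is unibranch at $p$, and the leaf $\cC\setminus p$ is $[\C/\mu_r]$ for some $r$. On the chart at $p$, the foliation is generated by the vector field of a faithful $S^1$-action. The index $m$ of $K_\cF$ at $p$ is at most $2$, and if $m=2$ the involution inverts the action.
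\end{lemma}

\begin{proof}
We have $C\not\subset\Sing^+\cF$, since $K_\cF$ is nef there. In \eqref{eq:adj} a singular point contributes at least $1$, and a regular orbifold point at least $1/2$. This proves the first assertion. Let $w$ be a coordinate on $\cC$ at $p$.

\medskip
\textit{Step 1.} We show $k_p=1$. Suppose $k_p\ge2$. Let $I$ be the ideal of $C$ in $\mathcal X$, and let $\cE_j$ be the pullback of $I^j/I^{j+1}$ to $\cC$ modulo torsion. The action of $\partial$ is a connection $\nabla:\cE_j\to\cE_j\otimes K_\cF$. As $\cC$ has genus $0$ and at most two orbifold points, $\cE_j$ is a sum of line bundles \cite{MT16}. Each of them has a power which is a power of $\cO(p)$. So $\cE_j$ has a connection whose only pole is logarithmic and at $p$. Composing with $\Omega_\cC(p)\to K_\cF(-p)$ gives $\nabla_0:\cE_j\to\cE_j\otimes K_\cF(-p)$. The map $\nabla-\nabla_0$ is linear, hence nilpotent because $K_\cF\cdot C<0$. Thus $\partial$ is nilpotent on every $w^a\cE_j/w^{a+1}\cE_j$. For $\lambda\ne0$, the operator $\partial-\lambda$ therefore preserves the $w$-adic order on $\cE_j\otimes\C((w))$.

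Since $\partial$ is not nilpotent on $\fm/\fm^2$, there are $\lambda\ne0$ and $f\ne0$ in $\hat\cO_{V,p}$ with $(\partial-\lambda)^nf\to0$. Let $\fp$ be the prime of a branch of $C$, and choose $j$ with $f\in\fp^{(j)}\setminus\fp^{(j+1)}$. The image $\bar f$ of $f$ in $\cE_j\otimes\C((w))$ is non-zero. By the Artin--Rees lemma $(\partial-\lambda)^n\bar f\to0$, a contradiction.

\medskip
\textit{Step 2.} We may now assume $\partial|_\cC=w\partial_w$. Embed $(V,p)$ in $(\C^e,0)$, extend $\partial$, and let $\varphi_s$ be its flow. For $s$ in any bounded set it is defined near $0$, and
\[
\varphi_s(x)-x=s\,M(x,s)\,\partial(x),\qquad M(x,s)=\int_0^1d\varphi_{\theta s}(x)\,d\theta .
\]
The entire function $\det M(0,s)$ equals $1$ at $s=0$. In particular, regular points near $p$ have no small non-zero periods.

Put $s_0=2\pi ir$. The orbit of a point of the branch during the time $[0,s_0]$ is a null-homotopic loop in $[\C/\mu_r]$, so it has trivial holonomy. All nearby points of $V$ thus have a period close to $s_0$. Hence the germ of $\{\varphi_s(x)=x\}\subset V\times\C$ at $(p,s_0)$ has a component $\mathcal P$ of dimension at least $\dim V$ on which $\partial\not\equiv0$. It lies in $\{\det M=0\}$, so $\mathcal P\to V$ is finite and surjective. It is injective over regular points, since a difference of periods is a period. By normality $\mathcal P$ is the graph of a unit $\tau$, and by uniqueness $\tau$ is constant on orbits. So $\tau\partial$ has periodic flow. We divide the resulting $S^1$-action by its kernel.

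The eigenvalues of $\partial$ now lie on a real line and are not all zero. They are permuted by the character of $\mu_m$, so $m\le2$. If $m=2$, the involution changes the sign of $\partial$. It preserves periods, so it fixes $\tau$.
\end{proof}

\begin{lemma}\label{lem:null}
Let $L$ be a nef and big Cartier divisor with $H=L-K_\cF$ ample. Then the null locus $N$ of $L$ is a union of $L$-trivial invariant curves, and each of them contains a singular point.
\end{lemma}

\begin{proof}
Let $W$ be a component of $N$, of dimension $d$. The numerical dimension $\nu$ of $L|_W$ is less than $d$. The class $\alpha=L^\nu H^{d-\nu-1}\cdot W$ satisfies $L\cdot\alpha=0$ and $K_\cF\cdot\alpha=-H\cdot\alpha<0$. Hence $W\not\subset\Sing^+\cF$.

Write $N$ as the base locus of $|a(L-\varepsilon H)|$. If $W$ is not invariant, some member has finite order $k$ at a general point of $W$. Lemma~\ref{lem:der} then gives $(a(L-\varepsilon H)+kK_\cF)\cdot\alpha\ge0$, which is false. So $W$ is invariant, and $K_\cF|_{W^\nu}=K_{\cF_W}+\Delta$ with $\Delta\ge0$ \cite[Proposition-Definition 3.12]{CS25a}. By Theorem~\ref{thm:bb}, a general point of $W$ lies on an $L$-trivial invariant curve. Taking limits of cycles, so does every point.

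Suppose such a curve has no singular point. By \eqref{eq:adj} its orbifold fundamental group is finite, so its holonomy cover is compact. By Reeb stability, $L$-trivial curves fill an open subset of $X$. This is impossible as $L$ is big.
\end{proof}

\subsection{Contractions and flips}

\begin{theorem}\label{thm:gor}
Let $R$ be a $K_\cF$-negative extremal ray with a big supporting divisor $L$. There are birational morphisms $X\to Z\leftarrow X^+$ of normal projective varieties such that:
\begin{enumerate}
\item $X\to Z$ contracts exactly the curves in $R$, and $X^+\to Z$ contracts no divisor.
\item A Cartier divisor $P$ with $P\cdot R=0$ is pulled back from a Cartier divisor on $Z$. If $P\cdot R<0$, its transform on $X^+$ is $\Q$-Cartier and ample over $Z$.
\item $\Sing^+\cF^+$ has fewer connected components than $\Sing^+\cF$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $L-K_\cF$ is ample. Let $N$ be the null locus of $L$, and fix a singular point $p\in N$ with chart $\iota:V\to X$.

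\medskip
\textit{Step 1.} We choose coordinates. By Lemmas~\ref{lem:circle} and~\ref{lem:null}, $V$ embeds equivariantly in $\C^e$, where the coordinates $x_i$ have integer weights $n_i$. Write $x=(x_+,x_0,x_-)$ according to their signs, and put
\[
\rho_\pm(x)=\max_{\pm n_i>0}|x_i|^{1/|n_i|},\qquad\rho_0(x)=\max_{n_i=0}|x_i| .
\]
We may assume that $V$ is connected and closed in $\{\rho_+,\rho_0,\rho_-<2\}$, and that $L$ has a smooth Hermitian metric which is flat on $\iota(V)$. If $m=2$, we may assume that the involution exchanges $x_+$ and $x_-$. The set $\tilde V=\C^*\cdot V$ is a normal closed subspace of $\{\rho_+\rho_-<4,\ \rho_0<2\}$. Let
\[
S^\pm=\{\,x\in V\mid\rho_\pm=1,\ x_0=0,\ x_\mp=0\,\}.
\]
For $x_+\ne0$ put $\hat x=\rho_+(x)^{-1}\cdot x$. If $V'$ is a small connected neighborhood of $p$, then $V'\setminus\{x_+=0\}$ is connected by normality. Its image under $x\mapsto\hat x$ contains $S^+$ and lies arbitrarily close to it. Hence $S^+$ is connected, and likewise $S^-$.

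\medskip
\textit{Step 2.} We attach spheres to orbits. Let $x\in\tilde V$ with $x_+\ne0$. The loops of the $S^1$-action have trivial holonomy. So the map $t\mapsto\iota(t^{-1}\cdot x)$, defined for $\rho_+(x)/2<|t|<2/\rho_-(x)$, lifts to the holonomy cover of the leaf. Call $x$ \emph{capped} if the circle $|t|=\rho_+(x)$ embeds in this cover and bounds a disc on the side of decreasing $|t|$. We call the disc the \emph{cap}. This condition is $\C^*$-invariant, and it is open by Reeb stability.

Gluing the cap to $\{\rho_+(x)\le|t|\le\infty\}$ gives a holomorphic family of Riemann spheres $Q_x$. There are holomorphic maps
\[
\psi_x:Q_x\setminus\{|t|\ge2/\rho_-(x)\}\to X
\]
extending $t\mapsto\iota(t^{-1}\cdot x)$. If $x_-=0$, then $\psi_x$ extends to $Q_x$, and $\deg\psi_x^*L$ is the integral of $c_1(L)$ over the cap.

Suppose $a\in S^+$ and $\iota(a)\in N$. Then $\iota(a)$ lies on a curve $C$ as in Lemma~\ref{lem:circle}, whose leaf has holonomy cover $\C$. The leaf of $V$ through $a$ maps isomorphically onto a punctured disc about $p$ in $\cC$. Since the action is faithful, $\{|t|>1/2\}$ is the holonomy cover of this punctured disc. It therefore embeds in $\C$ as a neighborhood of infinity, and $a$ is capped. We have $\deg\psi_a^*L=0$. The same holds for nearby $x$ with $x_-=0$, so these also map into $N$. As $S^+$ is connected and $N$ is closed, if $\iota(S^+)$ meets $N$, then a neighborhood of $S^+$ in $\{x_-=0\}$ maps into $N$. The same applies to $S^-$.

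\medskip
\textit{Step 3.} We show that exactly one of $\iota(S^\pm)$ meets $N$. At least one does, because an invariant branch through $p$ which is not pointwise fixed is an orbit closure. Suppose both do. Take $y_j\to p$ with $\iota(y_j)\notin N$ and $(y_j)_\pm\ne0$. For large $j$, the orbit of $y_j$ is capped at both ends. The two caps and the annulus between them give a rational curve through $\iota(y_j)$. Its $L$-degree is the sum of the integrals over the caps, which tends to $0$. So it is eventually $0$, and $\iota(y_j)\in N$, a contradiction.

Inverting the action if necessary, we have $\iota(S^+)\subset N$ and $\iota(S^-)\cap N=\emptyset$. In particular $m=1$, and we drop $\iota$. We claim that
\begin{equation}\label{eq:N}
N=\{x_-=0\}\quad\text{near }p .
\end{equation}
Points of $N$ with $x_-\ne0$ cannot tend to $p$, since rescaling them would give a point of $N\cap S^-$. Points near $p$ with $x_-=0$ and $x_+\ne0$ lie in $N$ by Step 2. A fixed point $y$ near $p$ is a limit of points $y_j$ with $(y_j)_+\ne0$. A limit of the $\hat y_j$ lies in $\{x_-=0\}$, close to $S^+$, and has $y$ in its orbit closure. So $y\in N$, proving \eqref{eq:N}. It follows that $N\cap\Sing^+\cF$ is open and closed in $\Sing^+\cF$, and that $x_-\not\equiv0$ on $V$.

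\medskip
\textit{Step 4.} We identify a neighborhood of the curves through $p$. Let $\C^*$ act on $\tilde V\times\C$ with weight $1$ on the last coordinate $s$, and put
\[
U=\{(x_+,s)\ne0\}/\C^*,\qquad U^+=\{x_-\ne0\}/\C^* .
\]
The open set $\{s\ne0\}\subset U$ is identified with $\tilde V$ by $y=s^{-1}\cdot x$. The subset $U_0=\{x_0=x_-=0\}\subset U$ is a compact cone with vertex $p$.

For capped $x$, let $h_x:\PP^1\to Q_x$ be the unique isomorphism with $t=h_x(s)=s+O(1/s)$ at infinity. It is holomorphic in $x$, as smooth families of spheres are locally trivial. By uniqueness $h_{\lambda\cdot x}(\lambda s)=\lambda h_x(s)$. Hence $\Psi(x,s)=\psi_x(h_x(s))$ defines a holomorphic map from a neighborhood of $U_0\setminus p$ to $X$. It sends the $s$-lines into leaves.

By homogeneity, $h_x(s)/s$ is a function $u(y)$. Taking $x=\hat y$ and $s=1/\rho_+(y)$, we see that $u$ is defined for $y$ near $p$ with $y_+\ne0$, and tends to $1$ as $y_+\to0$. By normality it extends across $\{y_+=0\}$. So $\Psi(y)=u(y)^{-1}\cdot y$ extends over $p$. It is the identity on $\fm_p/\fm_p^2$, hence a local isomorphism there.

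The map $\Psi$ sends the lines of $U_0$ onto distinct invariant curves, which meet only at $p$. So $\Psi|_{U_0}$ has finite fibers, and $p$ is its own only preimage. Near $U_0$ we have $\Psi^{-1}\Psi(U_0)=U_0$ and $\Psi^{-1}(N)=\{x_-=0\}$. Indeed both equalities hold near $p$, and they propagate along the $s$-lines because $\Psi(U_0)$ and $N$ are invariant. Thus $\Psi$ restricts to a finite map between connected neighborhoods of $U_0$ and $\Psi(U_0)$. Its degree, computed at $p$, is $1$. By normality it is an isomorphism.

\medskip
\textit{Step 5.} Let $D=\{s=0\}\subset U$. We show that each Cartier divisor on $X$ is linearly equivalent near $U_0$ to $dD$, for some integer $d$. It suffices to treat an effective divisor which misses $p$. Pull it back to a neighborhood of the origin in $\tilde V\times\C$, and extend it across $\{x_+=s=0\}$, which has codimension at least two. The result does not contain the $s$-axis, so it is finite over $V$. As $V$ is normal, it is the divisor of a unique Weierstrass polynomial $f=s^d+\cdots$. By uniqueness $f$ is homogeneous of weight $d$, and $f/s^d$ gives the equivalence. Since $D$ is $\Q$-Cartier and positive on the lines of $U_0$, the sign of $d$ is that of the degree on $R$.

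\medskip
\textit{Step 6.} The invariant monomials in $(x,s)$ define a projective bimeromorphic map from $U$ to a normal space $\bar U$, the normalization of their image. It is an isomorphism off $\{x_-=0\}$, and on this set its fibers are those of $x_0$. Near $U_0$ it thus collapses each invariant curve of $N$ to its singular point. This description is intrinsic, so the local maps glue to a map $X\to Z$ onto a normal Moishezon space.

By Step 5, Cartier divisors trivial on $R$ descend to $Z$. A subvariety of $Z$ is the birational image either of a subvariety not contained in $N$ or of a subvariety of $\Sing^+\cF$. In both cases $L$ is big on it, since $K_\cF$ is nef on $\Sing^+\cF$. So $L$ is ample on $Z$.

The map $U^+\to\bar U$ is also projective, and its exceptional locus lies in $\{x_+=s=0\}$, of codimension at least two. For divisible $a$, the invariant monomials $x_i^{a/|n_i|}s^a$ with $n_i<0$ generate $\cO_{U^+}(-aD)$, and they show that it is relatively ample. By Step 5, $U^+$ is locally the unique small modification of $Z$ on which the transform of a fixed anti-ample divisor of $X$ is relatively ample. So the $U^+$ glue to a projective variety $X^+$, and (1), (2) hold.

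Finally, $U^+$ is covered by the quotients of the slices $\{x_i=1\}$, $n_i<0$, by $\mu_{|n_i|}$. These quotient maps are quasi-\'etale, because $\C^*$ acts faithfully on both $s$ and $\tilde V$. On a slice the foliation is generated by $\partial_s$, so it is regular. Hence $\Sing^+\cF^+\cong\Sing^+\cF\setminus N$, and (3) follows from Step 3.
\end{proof}

\section{Minimal Model Program}\label{sec:mmp}

Let $(X,\cF,B,\bM)$ be a projective lc gfq. If $K_\cF$ is $\Q$-Cartier, then $\cF$ is lc, and $K$-negative extremal rays are $K_\cF$-negative by Proposition~\ref{prop:ineq}. So Theorem~\ref{thm:gor} and the negativity lemma give their steps. These steps preserve $\Q$-factoriality, and every sequence of them is finite. We now remove the assumption on $K_\cF$.

\subsection{Birational steps}

\begin{theorem}\label{thm:step}
Let $R$ be a $K$-negative extremal ray with a big supporting divisor $L$. Then the step $X\bir X^+$ of $R$ exists, and it takes $\R$-Cartier divisors to $\R$-Cartier divisors. For every crepant model $Y$ of $X$, a non-empty sequence of steps leads from $Y$ to a crepant model of $X^+$.
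\end{theorem}

\begin{proof}
\textit{Step 1.} Starting from $Y$, perform steps of $K$-negative $L$-trivial extremal rays as long as there are any. By Theorem~\ref{thm:gor}, $L$ stays nef, big and Cartier. Such rays therefore have big supporting divisors, by Corollary~\ref{cor:cone}(3). There is at least one step, since $R$ lifts to such a ray. Let $Y'$ be the last model. For a divisor $P$ on $X$, let $P'$ be the transform on $Y'$ of its pullback to $Y$. By Corollary~\ref{cor:cone}(1), $2L'+K'$ is nef. Put $J=3L'+K'$.

On a common resolution $p:W\to X$, $q:W\to Y'$ we have
\[
p^*L=q^*L',\qquad p^*K=q^*K'+G,
\]
with $G\ge0$ exceptional over $Y'$. Any $\R$-Cartier divisor on $X$ can be written $P=cK+P_0$ with $P_0\cdot R=0$. Since $aL\pm P_0$ is nef for $a\gg0$, induction shows that every step is $P_0$-trivial. Therefore
\begin{equation}\label{eq:P}
p^*P=q^*P'+cG,\qquad aJ\pm P'\ \text{ is nef for }a\gg0 .
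\end{equation}

Let $N=p(\Supp G)$ and $\Sigma=q(\Supp G)$. An $L$-trivial curve $\gamma\subset W$ satisfies $p^*K\cdot\gamma\le0\le q^*K'\cdot\gamma$. If $\gamma\not\subset\Supp G$, both numbers vanish, so $\gamma$ is disjoint from $G$ and is contracted by $p$. The fibers of $p$ and $q$ are connected by $L$-trivial curves. Hence $p^{-1}(N)=\Supp G=q^{-1}(\Sigma)$, and we get a projective birational morphism
\[
\pi':Y'\setminus\Sigma\to X\setminus N .
\]
Call a connected closed algebraic subset of $Y'$ \emph{$J$-trivial} if $J$ is numerically trivial on it. The fibers of $\pi'$ are $J$-trivial, and every $J$-trivial set lies in such a fiber or in $\Sigma$. Our aim is to contract the maximal $J$-trivial sets.

\medskip
\textit{Step 2.} We describe the foliation along $\Sigma$. For some $\delta>0$ and all $E$,
\[
a(E,\cF',B',\bM)+\epsilon(E)\ge\ord_EG\ge\delta\ord_E(I_\Sigma),
\]
where $(Y',\cF',B',\bM)$ is the induced gfq. By Proposition~\ref{prop:ineq}(1), $\cF'$ is regular along $\Sigma$, and no germ of a leaf lies in $\Sigma$. By Proposition~\ref{prop:ineq}(2) and \eqref{eq:P},
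\begin{equation}\label{eq:KF}
aJ-K_{\cF'}\ \text{ is nef on $\Sigma$ for }a\gg0 .
\end{equation}

Let $H$ be a very ample divisor on $X$ such that $H'$ is Cartier and $I_N(H)$ is globally generated. Every ample Cartier divisor has such a multiple. By \eqref{eq:P}, where now $c<0$, the space $\Lambda=H^0(X,H)$ is a space of sections of $H'$. Its base locus is $\Sigma$, and it defines $\pi'$.

For $y\in\Sigma$, the leaf through $y$ maps to an arc in $X$ which is centered in $N$ but not contained in $N$. So a section in $H^0(I_N(H))$ never has the least order at $y$ among the members of $\Lambda$, while a general one has finite order. Consequently, for every subvariety $V\subset\Sigma$, possibly a point, there are $s_0,s_1\in\Lambda$ whose least orders on $V$ satisfy
\begin{equation}\label{eq:k}
1\le k_0<k_1<\infty .
\end{equation}

Let $\gamma\subset\Sigma$ be a $J$-trivial curve. Then $H'\cdot\gamma=0$ by \eqref{eq:P}. Lemma~\ref{lem:der} and \eqref{eq:k} give $K_{\cF'}\cdot\gamma\ge0$, and then \eqref{eq:KF} gives $K_{\cF'}\cdot\gamma=0$. By Lemma~\ref{lem:der} again, for every $s\in\Lambda$ the order $o_y(s)$ is constant along $\gamma$. It is thus constant on each $J$-trivial subset of $\Sigma$.

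\medskip
\textit{Step 3.} We construct functions near a $J$-trivial set $\Theta\subset\Sigma$. Choose $s_0,s_1$ satisfying \eqref{eq:k} at one point of $\Theta$, hence at all of them. Put $k=k_1-k_0$. On the chart at any point of $\Theta$, Lemma~\ref{lem:nf} gives a coordinate $w$ along the leaves and a frame $e$ of $H'$, unique up to $\mu_k$.

This pair is also the normal form at nearby points of $\Theta$. Indeed, at such a point $P_1$ has a root of multiplicity $k_1$. The root is $0$ because of the missing term, and then $P_0=w^{k_0}$. So the pairs $(w,e)$ glue, up to $\mu_k$, over an analytic neighborhood $U$ of $\Theta$. By uniqueness they are also preserved, up to $\mu_k$, by the groups of the charts. In particular $e^k$ is a frame of $kH'$ on $U$. Varying $H$, we obtain:
\begin{equation}\label{eq:torsion}
\text{for each Cartier divisor $P$ on $X$, a multiple of $P'$ is trivial near $\Theta$.}
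\end{equation}

For $s\in\Lambda$, expand
\[
s=e\sum_{n\ge0}c_n(s)\,w^n,
\]
where the $c_n(s)$ are constant on leaves. The group $\mu_k$ acts on $w$ and on the $c_n(s)$ by characters. Let $\mathcal M$ be the set of $\mu_k$-invariant monomials in these functions. They are holomorphic on $U$. Suppose that all of them take the same value at $y\in\Theta$ and at $y'\in U$. Then $w(y')=0$ and, after acting by $\mu_k$, the functions $s/e$ agree along the two leaves for all $s\in\Lambda$. Hence:
\begin{equation}\label{eq:arc}
\text{the leaves through $y$ and $y'$, parametrized by $w$, map to the same arc in $X$.}
\end{equation}

\medskip
\textit{Step 4.} We construct the contraction. Let $\mathcal K$ be the set of Hausdorff limits of fibers of $\pi'$. These fibers have bounded degree, and $J$ is nef. So by compactness of Chow varieties, every member of $\mathcal K$ is a $J$-trivial set.

For $y\notin\Sigma$, let $\Theta_y$ be the fiber of $\pi'$ through $y$. For $y\in\Sigma$, choose points $y_j\notin\Sigma$ tending to $y$ on its local leaf, such that the $\Theta_{y_j}$ converge. Let $\Theta_y\in\mathcal K$ be the limit. If $y'$ satisfies \eqref{eq:arc}, then its leaf meets $\Theta_{y_j}$ in points tending to $y'$, so $y'\in\Theta_y$.

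Apply Step 3 to any $J$-trivial set $\Theta\supset\Theta_y$. The functions in $\mathcal M$ are constant on $\Theta$, which is compact and connected. We have just seen that their common level set through $y$ lies in $\Theta_y$. So $\Theta=\Theta_y$, that is, $\Theta_y$ is the largest $J$-trivial set containing $y$. Moreover it is cut out, in a neighborhood, by finitely many holomorphic functions.

After shrinking $U$, these functions define a proper map to a ball. Let $U\to\bar U$ be its Stein factorization. Its fibers are $J$-trivial, by \eqref{eq:torsion}. Conversely, if $y'\to y$, then every limit of the $\Theta_{y'}$ belongs to $\mathcal K$ and contains $y$, so it lies in $\Theta_y$. Thus the sets $\Theta_{y'}$ which pass close to $\Theta_y$ lie in $U$, and they are contracted. Near $\Theta_y$, the fibers of $U\to\bar U$ are therefore exactly the maximal $J$-trivial sets. These maps and $\pi'$ glue to a bimeromorphic map $Y'\to X^+$ onto a compact normal complex space. By \eqref{eq:torsion}, every $P'$ descends to an $\R$-Cartier divisor $P^+$ on $X^+$, which is $\Q$-Cartier if $P$ is.

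\medskip
\textit{Step 5.} We show that $J$ descends to an ample divisor. Let $V\subset Y'$ be a positive-dimensional subvariety which is generically finite over its image in $X^+$. We claim that $J|_V$ is big. If $V\not\subset\Sigma$, then $H'|_V$ is big, and the claim follows from \eqref{eq:P}.

If $V\subset\Sigma$, choose $s_0,s_1$ as in \eqref{eq:k}, and let $V^\circ\subset V$ be the open set where their orders are $k_0$ and $k_1$. By Lemma~\ref{lem:der}, $V\setminus V^\circ$ is the support of an effective $\Q$-Cartier divisor
\[
\Gamma\sim_\Q\big(2H'+(k_0+k_1)K_{\cF'}\big)|_V .
\]
On the leaves through $V^\circ$ we have $w^k=s_1/s_0$ and $e=s_0/w^{k_0}$. Inverting this power series shows that the members of $\mathcal M$ are regular functions on $V^\circ$. Indeed, they are polynomials in the $\partial^is$ and in the inverses of $\partial^{k_0}s_0$ and $\partial^{k_1}s_1$. Two points of $V^\circ$ at which they all agree satisfy \eqref{eq:arc}, so they have the same image in $X^+$. Thus regular functions define a generically finite map on $V^\circ$, and $\Gamma$ is big. By \eqref{eq:P} and \eqref{eq:KF}, $aJ|_V-\Gamma$ is nef for $a\gg0$. This proves the claim.

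Choose a $\Q$-Cartier divisor $P$ so close to $3L+K$ that $2P'-J$ is nef. By the claim and the Nakai--Moishezon criterion, $P^+$ is ample. So $X^+$ is projective, and $3L^++K^+$ is ample by \eqref{eq:P}. As $L^+$ is nef, $L^++\varepsilon K^+$ is ample for $0<\varepsilon\le1/3$.

Finally, $\Sigma$ has codimension at least two, and $X^+$ is isomorphic to $X\setminus N$ off the image of $\Sigma$. So $X\bir X^+$ is a birational contraction. It is $K$-negative because $\Supp G=p^{-1}(N)$, and $Y'\to X^+$ is a crepant model.
\end{proof}

By \eqref{eq:P}, the variety $X^+$ does not depend on the choice of $L$.

\subsection{Mori fiber spaces}
The next proof follows Kawamata's idea of using pointed rational curves to produce sections of a moduli divisor \cite{Kaw97}.

\begin{proposition}\label{prop:mfs}
Let $(X,\cF,\Delta)$ be a projective lc foliated triple, and let $L$ be a nef Cartier divisor with $H=L-(K_\cF+\Delta)$ ample. If the closure of a general leaf is an $L$-trivial rational curve, then $L$ is semi-ample.
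\end{proposition}

\begin{proof}
Spaces of pointed stable maps are proper \cite{FP97}. So there are a family $\cC\to T$ of nodal genus $0$ curves over a normal projective base and a generically finite surjection $\rho:\cC\to X$, such that a general fiber is the normalization of a leaf closure. Write $\rho^*(K_\cF+\Delta)=K_{\cC/T}+\Delta_\cC$. We may assume that the horizontal components of $\Delta_\cC$ are disjoint sections in the smooth locus.

The triple $(\cC,\rho^{-1}\cF,\Delta_\cC)$ is sub-lc \cite[Lemma 2.12]{Li25}. So the horizontal coefficients of $\Delta_\cC$ are at most $1$, and the vertical ones are at most $0$. The horizontal ones are non-negative, by \eqref{eq:adj} on a crepant model. The vertical part is $\rho$-exceptional, since $\Delta$ has no invariant component and ramification along invariant divisors does not change $K_\cF$. All of this persists under finite base change.

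Fix $x\in X$ and $t\in T$ with $x\in\rho(\cC_t)$. Replace $H$ by a combination of general very ample divisors with coefficients in $(0,1]$. Then $\rho^*H$ meets $\cC_t$ transversally at smooth unmarked points. After a finite base change, the horizontal part of $\Delta_\cC+\rho^*H$ is $\sum b_i\sigma_i$, where the $\sigma_i$ are rational sections which are disjoint sections near $t$. We have $0<b_i\le1$ and $\sum b_i=2$.

Let $\omega_{ij}$ be the relative form on the generic fiber with simple poles of residues $\pm1$ at $\sigma_i,\sigma_j$. It is a logarithmic derivative, so it has no pole along a vertical divisor. Hence $\Gamma_{ij}=\operatorname{div}\omega_{ij}+\sigma_i+\sigma_j\ge0$. By the residue theorem, $\Gamma_{ij}$ contains no component of the chain in $\cC_t$ joining $\sigma_i$ to $\sigma_j$.

The weighted tree $\cC_t$ has a component $C_0$ such that, under the retraction onto $C_0$, each point receives weight at most $1$. To find it, cross any node whose far side has weight greater than $1$, and repeat. Arrange the $b_i$ as arcs on a circle of length $2$, grouped by their images in $C_0$, and match antipodal points. This gives numbers $c_{ij}=c_{ji}\ge0$ with $\sum_jc_{ij}=b_i$, which vanish when $\sigma_i$ and $\sigma_j$ have the same image. Then
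\[
\Gamma=\sum_{i<j}c_{ij}\Gamma_{ij}+(\Delta_\cC+\rho^*H)^{\mathrm{vert}}\sim_\R\rho^*L .
\]
This divisor is pulled back from the Stein factorization of $\rho$, and its negative part is exceptional. So $\Gamma\ge0$. It does not contain $C_0$, and it has degree $0$ on every component of $\cC_t$. Hence it is disjoint from $\cC_t$.

Perturbing the coefficients, we get a section of a multiple of $\rho^*L$ which is non-zero at a point over $x$. Some coefficient of its characteristic polynomial over $X$ is a section of a positive multiple of $L$ which is non-zero at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{main}}]
By Corollary~\ref{cor:cone} and Theorem~\ref{thm:step}, the MMP can be run with any choice of rays. By Theorem~\ref{thm:step}, it lifts to an MMP on a crepant model with at least as many steps. That MMP is finite by Theorem~\ref{thm:gor}(3). Assertion (3) was explained at the beginning of this section, the bound being Theorem~\ref{thm:gor}(3).

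On the last model, either $K'$ is nef or, by Corollary~\ref{cor:cone}(3), a general leaf spans a $K'$-negative extremal ray $R$. In the first case $K$ is pseudo-effective, and in the second it is not. This gives (1) and the first part of (2).

Suppose that $K_\cF+\Delta$ is $\R$-Cartier with $0\le\Delta\le B$. By Theorem~\ref{thm:step}, so is $K_{\cF'}+\Delta'$. The triple $(X',\cF',\Delta')$ is lc by the negativity lemma. Since $B'-\Delta'+\bM_{X'}$ is pseudo-effective and the leaves cover $X'$, we have $(K_{\cF'}+\Delta')\cdot R<0$. By Corollary~\ref{cor:cone}(2) and Proposition~\ref{prop:mfs}, a supporting divisor of $R$ is semi-ample. It defines the Mori fiber space.
\end{proof}

\section{Examples}\label{sec:ex}

Let $C$ be a smooth curve of genus $2$, let $c\in C$, and let $u$ be the section of $\cO_C(c)$ vanishing at $c$. The map $H^1(K_C-c)\to H^1(K_C)$ is onto. So we may choose extensions
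\[
0\to\cO(K_C-c)\to\cE_2\to\cO_C\to0,\qquad0\to\cO(K_C)\to\cE_1\to\cO_C\to0,
\]
such that the second is the push-out of the first along $u$ and does not split. Let $T_i=\PP(\cE_i)$, with tautological divisor $L_i$ and with the section $\Phi_i$ given by the quotient $\cO_C$. We omit pullbacks. Then $L_i\sim\Phi_i+\det\cE_i$ is nef and big with null locus $\Phi_i$, and $K_{T_i/C}\sim-L_i-\Phi_i$.

For $a>0$, a trivialization of $aL_1$ on $2\Phi_1$ would split $a$ times the class of $\cE_1$, so there is none. The only line bundles on $T_1$ which are trivial on $\Phi_1$ are the multiples of $L_1$. This gives Grauert's observation \cite{Gra62}:
\begin{equation}\label{eq:grauert}
\text{no morphism from $T_1$ to a projective variety contracts exactly $\Phi_1$.}
\end{equation}

Let $Y$ be the blow-up of $T_1\times_CT_2$ along $\Phi_1\times_C\Phi_2$, with exceptional divisor $N$. Let $E\cong T_2$ and $S\cong T_1$ be the strict transforms of $\Phi_1\times_CT_2$ and $T_1\times_C\Phi_2$. They are disjoint, and
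\[
-E|_E\sim L_2+c,\qquad S|_S\sim c-L_1 .
\]
The curve $\sigma=E\cap N$ has self-intersection $-1$ in both $E$ and $N$. So $S|_N$ is nef and big with null locus $\sigma$.

Let $\cF$ be induced by $f:Y\to T_1$. If $\tau,y$ are fiber coordinates defining $\Phi_1,\Phi_2$, then near $\sigma$ we have $\tau=xy$, and $\cF$ is generated by $y\partial_y-x\partial_x$. It is regular elsewhere, so it is lc \cite[Fact I.ii.4]{MP13}. Moreover $K_\cF+L_2\sim-S$.

The determinant of the two maps $\cE_2\to\cO(L_2)$ and $\cE_2\to\cE_1\to\cO(L_1)$ has local equation $y-u\tau=y(1-ux)$. The strict transform of its divisor is linearly equivalent to $L_1+S$, and it misses $E$. Hence
\begin{equation}\label{eq:triv}
S,\quad L_1\quad\text{and}\quad K_\cF+L_2\quad\text{are trivial near }E .
\end{equation}

\begin{proof}[Proof of Theorem~{\upshape\ref{main:ex}}]
We begin with (2). Since $-E|_E$ is ample, $E$ can be contracted to a point of a normal complex space $X$ \cite{Gra62}. The divisors in \eqref{eq:triv} descend to $X$.

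The divisor $H=S+2L_1$ is ample on $S$. Hence it is nef, and it is big on every subvariety meeting $S$. A positive-dimensional subvariety which misses $S$ and is not contained in $E$ is not contained in $N$. It is then generically finite over its image in $T_1$, which is not contained in $\Phi_1$, so $L_1$ is big on it. Thus $H$ is ample on $X$. With $\bM=\overline{L_2}$, the gfq $(X,\cF,0,\bM)$ is lc, and $K\sim-S$ is Cartier.

As $\rho(Y)=4$ and $N^1(Y)\to N^1(E)$ is onto, $\rho(X)=2$. The nef divisors $L_1$ and $S+L_1$ support the two extremal rays. The first ray $R$ is spanned by a general fiber of $f$, on which $K$ has degree $-1$. The second is spanned by a ruling of $S$, on which $K$ has degree $1$. A contraction of $R$ would contract exactly $\Phi_1$ in $S\cong T_1$, contrary to \eqref{eq:grauert}.

\medskip
For (1), we change $T_2$ away from $\Phi_2$. Contract $\Phi_2$ to a point of an algebraic space \cite{Art70}, take an affine \'etale neighborhood of this point, compactify it projectively, and resolve. This gives a smooth projective surface $T_2'\to T_2$ with a curve $\Phi_2'$, an analytic neighborhood of which maps isomorphically onto one of $\Phi_2$. We may arrange that a semi-ample divisor $H_2$ contracts exactly $\Phi'_2$ and is trivial near it, and that the fibers of $T'_2\to C$ have snc support.

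Repeat the construction of $Y,N,S,\sigma,\cF$ with $(T_2',\Phi_2')$. The foliation is still lc, as its new singularities have non-nilpotent linear part. Nothing changes near $N$, so the divisors in \eqref{eq:triv} are trivial near $\sigma$. The normal bundle of $\sigma$ is negative. Let $X$ be the contraction of $\sigma$ alone.

The divisor $L=L_1+H_2$ is nef and big with null locus $N$. Indeed $L-\varepsilon(\Phi_1+\Phi_2')$ is ample on $T_1\times_CT_2'$, and $L$ restricts to $H_2$ on $\Phi_1\times_CT'_2$ and to $L_1$ on $T_1\times_C\Phi_2'$. For $a\gg0$ we have $\mathbf B_+(S+aL)\subset N$, so $S+aL$ is nef with null locus $\sigma$. It descends to an ample divisor on $X$. With $\bM=\overline{L_2+aL}$ and $a\gg0$, the gfq $(X,\cF,0,\bM)$ is lc, and $K$ is Cartier and big.

Since $\mathbf B_+(L)=N$, the $L$-trivial classes in $\NE(X)$ come from $\NE(N)$. They therefore form an extremal ray $R$, spanned by a ruling of $N$, on which $K$ has degree $-1$. Again a contraction of $R$ would contradict \eqref{eq:grauert} on $S$.
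\end{proof}

\begin{remark}\label{rmk:four}
Let $X$ be the threefold in (2), and consider $\PP_X(\cO\oplus\cO(L_1))$. Give it the foliation induced by the rational map to $\PP_{T_1}(\cO\oplus\cO(L_1))$, and the pullback of $\bM$. This is an lc gfq, and $\cO(1)+L_1$ supports a negative extremal ray. Over $S$, a contraction of this ray would contract the curves $\Phi_1\times\{z\}$, $z\in\PP^1$, but not the factor $\PP^1$. A general level set of a suitable local function on the target would then trivialize $L_1$ near $\Phi_1$, which is impossible. So this ray has no contraction onto any complex space.
\end{remark}

\end{document}
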